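\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\title{Ramsey numbers for intersections of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is $r$-homogeneous if either every $r$ of its members have a common point or no $r$ of them do. B\'ar\'any and Kalai conjectured that for $r>1+\lceil d/2\rceil$, every family of convex sets in $\R^d$ has an $r$-homogeneous subfamily of polynomial size. This is known for $r\geq d+1$. We show that it fails in all remaining cases: for $3\leq r\leq d$, the corresponding Ramsey number is at least a tower of height $r-1$.

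For $r=d$ we prove that this height is exact. More generally, any $N$ convex sets in $\R^d$ contain $(\log^{(d-2)}N)^{\Omega(1)}$ members whose nerve is a skeleton of a simplex, and the number of logarithms is optimal. The sets may be arbitrarily complicated. The main step is to show that a graph which governs the $d$-wise intersections is a string graph.

The upper bound extends to Cartesian products of convex sets, with homogeneity required in every factor. In contrast, for $3\le r\leq d-2$, two factors already force a tower of height $r$, as large as for arbitrary colourings of $r$-tuples.
\end{abstract}

\section{Introduction}
We call a family of sets \emph{intersecting} when some point lies in all of its members. Throughout, families are finite and indexed, so a set may be repeated, and their members are non-empty. The \emph{nerve} of a family is the simplicial complex formed by its intersecting subfamilies. By Helly's theorem, the nerve of a family of convex sets in $\R^d$ is determined by its faces with at most $d+1$ vertices. The intersecting $(d+1)$-tuples are further restricted by the following sharp result of Kalai~\cite{Kal84} and Eckhoff~\cite{Eck85}.

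\begin{theorem}[The fractional Helly theorem]\label{thm:fh}
Let $d$, $s$ and $N>d+s$ be positive integers. If a family of $N$ convex sets in $\R^d$ has more than $\binom{N}{d+1}-\binom{N-s}{d+1}$ intersecting $(d+1)$-tuples, then some $d+s+1$ of its members are intersecting.
\end{theorem}

Small tuples obey no restriction at all. By a theorem of Wegner and Perel'man, every $r$-uniform hypergraph is the hypergraph of intersecting $r$-tuples of some convex sets in $\R^{2r-1}$; see~\cite{Tan13}. This paper concerns the range between these two extremes.

\subsection{Homogeneous subfamilies}
A family is \emph{$r$-homogeneous} if all of its $r$-tuples are intersecting or none of them is. Let $R_{d,r}(n)$ be the least $N$ such that any $N$ convex sets in $\R^d$ contain an $r$-homogeneous subfamily of size $n$. Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT94} proved in 1994 that $R_{2,2}(n)\leq n^5$, and Tomon~\cite{Tom24} obtained a polynomial bound for intersection graphs of arbitrary curves in the plane. In their survey of Helly-type problems, B\'ar\'any and Kalai proposed the following for higher dimensions.

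\begin{conj}[{\cite[Section 2]{BK22}}]\label{conj:BK}
If $r>1+\lceil d/2\rceil$, then there is $\alpha=\alpha(d,r)>0$ such that any $N$ convex sets in $\R^d$ contain an $r$-homogeneous subfamily of size at least $N^{\alpha}$.
\end{conj}

As reported in~\cite{BK22}, Keller and Smorodinsky observed that this is true for $r=d+1$. Helly's theorem then gives all $r\geq d+1$. We show that there is no other case in which the conjecture holds. Define $\twr_1(x)=x$ and $\twr_{k+1}(x)=2^{\twr_k(x)}$.

\begin{theorem}\label{thm:lower}
For $3\leq r\leq d$ there is $c=c(r)>0$ such that $R_{d,r}(n)\geq \twr_{r-1}(n^c)$ for all sufficiently large $n$.
\end{theorem}

As every graph is an intersection graph of convex sets in $\R^3$, this completes the list of polynomial cases.

\begin{cor}
Let $r\geq 2$ and $d\geq 1$. Then $R_{d,r}(n)$ is bounded by a polynomial in $n$ if and only if $r\geq d+1$ or $r=d=2$.
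\end{cor}

\subsection{The tower height for $d$-tuples}
The bound of Erd\H{o}s and Rado~\cite{ER52} for arbitrary hypergraphs gives $R_{d,r}(n)\leq\twr_r(O(n))$. Conlon, Fox, Pach, Sudakov and Suk~\cite{CFPSS14} saved one exponential for semi-algebraic relations of bounded description complexity. Their theorem covers, for instance, polytopes with a bounded number of facets, but it does not apply to general convex sets. Our main result saves an exponential for $r=d$ from convexity alone.

We state it for Cartesian products. Write $[t]=\{1,\dots,t\}$. Following Chakraborti, Kim, Kim, Kim and Liu~\cite{CKKKL}, let $\cF_{t,d}$ be the class of products $A_1\times\dots\times A_t$ of convex sets $A_j\subseteq\R^d$. A family of such products has $t$ \emph{projections}, each of which is a family of convex sets in $\R^d$.

\begin{theorem}\label{thm:upper}
For $d\geq 2$ and $t\geq 1$ there is $C=C(d,t)$ such that the following holds for all $n\geq 2$. Every family of at least $\twr_{d-1}(n^C)$ members of $\cF_{t,d}$ has a subfamily of size $n$, each of whose projections is $r$-homogeneous for every $r$.
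\end{theorem}

Being $r$-homogeneous for every $r$ means that the nerve is a skeleton of a simplex. Taking $t=1$ and using Theorem~\ref{thm:lower}, we obtain for every fixed $d\geq 2$ that
\[R_{d,d}(n)=\twr_{d-1}\big(n^{\Theta(1)}\big).\]
Thus in the first open case of Conjecture~\ref{conj:BK}, namely $r=d=4$, the size of the homogeneous subfamily that can be guaranteed is $(\log\log N)^{\Theta(1)}$.

\subsection{Cartesian products in higher dimension}
Let $R^t_{d,r}(n)$ be the least $N$ such that any $N$ members of $\cF_{t,d}$ contain a subfamily of size $n$ all of whose projections are $r$-homogeneous. By the theorems above, $R^t_{d,r}$ has tower height $r-1$ when $d=r$, whatever the number of factors. Two extra dimensions are enough to destroy this saving.

\begin{theorem}\label{thm:product}
For fixed $r\geq 3$, $d\geq r+2$ and $t\geq 2$, we have $R^t_{d,r}(n)=\twr_r\big(n^{\Theta(1)}\big)$.
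\end{theorem}

Our starting point is a construction in~\cite[Lemma 3.1]{CKKKL}. It gives extremal families for Theorem~\ref{thm:fh} in which every large subfamily contains an intersecting $(d+1)$-tuple. Slabs are added one at a time, each tilted from the horizontal by an amount that is negligible for all earlier ones. As a result, the last two indices of a tuple decide whether it is intersecting.

We use this idea in both directions. For the lower bounds, we use the same hierarchy of tilts with half-hyperplanes in place of slabs, which lets us control $d$-tuples. For the upper bound, we reduce an arbitrary family to one in which two extreme indices decide, and we then restrict the graphs that these pairs of indices can form. As in the upper bound of~\cite{CKKKL}, the factors of a product are handled one after another on nested sets of indices.

The lower bounds also rely on the stepping-up method of Erd\H{o}s and Hajnal~\cite{EHR65}, in the geometric form developed in~\cite{CFPSS14} and by Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado and Safernov\'a~\cite{EMRS14}. For half-hyperplanes, homogeneity amounts to the \emph{one-sidedness} of hyperplanes studied in~\cite{EM13,CFPSS14}. Through this translation, the cases $r=3,4$ of Theorem~\ref{thm:lower} can also be derived from the work of Eli\'a\v{s} and Matou\v{s}ek~\cite{EM13}. Towers of every height were obtained for the closely related order-type problem in~\cite{EMRS14} together with B\'ar\'any, Matou\v{s}ek and P\'or~\cite{BMP16}, and our count of sign changes is in the spirit of the latter paper. We give a self-contained argument, since Theorem~\ref{thm:product} needs the structure of the homogeneous subfamilies as well as their size.

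\medskip
\noindent\textbf{Organization.} Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}. The constructions for Theorems~\ref{thm:lower} and~\ref{thm:product} are in Section~\ref{sec:lower}. Section~\ref{sec:rmk} lists the cases in which the exact tower height remains open.

\section{Finding homogeneous subfamilies}\label{sec:upper}
We need three tools. The first is the known case of Conjecture~\ref{conj:BK}, for which a crude exponent suffices.

\begin{proposition}\label{prop:helly}
For $n\geq 2$, any $n^{d+3}$ convex sets in $\R^d$ contain a subfamily of size $n$ that is $r$-homogeneous for every $r\geq d+1$.
\end{proposition}
\begin{proof}
Let $N=n^{d+3}$ and assume that no $n$ of the sets are intersecting. By Theorem~\ref{thm:fh} with $s=n$, there are at most $nN^d$ intersecting $(d+1)$-tuples. On average, a random subfamily of size $n$ contains at most $nN^d(n/N)^{d+1}<1$ of them, so some subfamily contains none.
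\end{proof}

The second is the argument of Erd\H{o}s and Rado~\cite{ER52}, stopped once it reaches pairs.

\begin{proposition}\label{prop:ER}
For $d\geq 2$ and $q\geq 1$ there is $C$ such that the following holds for all $M\geq 2$. If $N\geq\twr_{d-1}(M^C)$ and the $d$-subsets of $[N]$ are coloured with $q$ colours, then there is an $M$-subset of $[N]$ in which the colour of a $d$-set depends only on its two smallest elements.
\end{proposition}
\begin{proof}
Consider a $q$-colouring of the $s$-subsets of an ordered set of $(2q)^{L^s}$ candidates. Repeatedly select the smallest candidate, classify the remaining candidates by the colours they form with the $(s-1)$-sets of selected elements, and keep a largest class. Each of the first $L$ steps shrinks the set of candidates by a factor of at most $2q^{L^{s-1}}$. So we can select $L$ elements, and among them the colour of an $s$-set does not depend on its largest element. This induces a colouring of their $(s-1)$-subsets, where those containing the last selected element are coloured arbitrarily. Apply this for $s=d,d-1,\dots,3$, at the cost of $d-2$ exponentials.
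\end{proof}

The third concerns \emph{string graphs}, the intersection graphs of curves in the plane.

\begin{theorem}[Tomon~\cite{Tom24}]\label{thm:tomon}
There is a positive integer $b$ such that every string graph with at least $n^b$ vertices has a clique or an independent set of size $n$.
\end{theorem}

\subsection{Reduction to string graphs}
The following lemma is where convexity saves an exponential.

\begin{lemma}\label{lem:string}
Let $k\geq 1$, let $A_1,\dots,A_m,B_0,\dots,B_k$ be convex sets in $\R^{k+2}$, and let $G$ be a graph on $[m]$. Put $D_j=\bigcap_{l\neq j}B_l$ for $0\leq j\leq k$. Suppose that
\begin{enumerate}[(i)]
\item $B_0\cap\dots\cap B_k$ is non-empty and disjoint from every $A_i$,
\item $A_i\cap D_j\neq\varnothing$ for all $i$ and $j$, and
\item for all $j$ and all $i\neq i'$, we have $A_i\cap A_{i'}\cap D_j\neq\varnothing$ if and only if $ii'\in E(G)$.
\end{enumerate}
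Then $G$ is a string graph.
\end{lemma}

If the $B_l$ are hyperplanes in general position, then $D_0$ is a plane and the lemma is obvious. In general $D_0$ may be full-dimensional, and a planar surface has to be found by other means. We postpone this and first derive Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call a sequence of convex sets in $\R^d$ \emph{reduced} if it is $r$-homogeneous for every $r\leq d-1$, and the two smallest indices of a $d$-tuple decide whether it is intersecting. Subsequences of a reduced sequence are reduced.

\begin{claim}\label{claim:reduced}
For $p\geq 2$, every reduced sequence $A_1,\dots,A_L$ with $L\geq p^{b+d+1}$ has a $d$-homogeneous subsequence of length $p$.
\end{claim}
\begin{poc}
We may assume that all $(d-1)$-tuples are intersecting, as otherwise none is and the whole sequence is $d$-homogeneous. Let $G$ be the graph on $[L-d+2]$ in which $i<i'$ are adjacent when the $d$-tuples beginning with $i,i'$ are intersecting. It has at least $p^{b+1}$ vertices, and it suffices to find a clique or an independent set of size $p$ in $G$. If $d=2$, then $G$ is a string graph and Theorem~\ref{thm:tomon} applies. So let $d\geq 3$.

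For a vertex $v$, let $U_v$ be the set of its non-neighbours $i<v$. Put $k=d-2$ and $B_l=A_{v+l}$ for $0\leq l\leq k$, and consider the sets $A_i$ with $i\in U_v$. Each of them is disjoint from $\bigcap_l B_l$, as $iv\notin E(G)$. The rest of (i) and (ii) in Lemma~\ref{lem:string} holds because all $(d-1)$-tuples are intersecting, and (iii) holds by the definition of $G$. Hence $G[U_v]$ is a string graph.

If $|U_v|\geq p^b$ for some $v$, we are done by Theorem~\ref{thm:tomon}. Otherwise the complement of $G$ can be greedily coloured with $p^b$ colours, and a largest colour class is a clique of $G$ of size at least $p$.
\end{poc}

Index the given products by $[N]$. Colour a $d$-set $i_1<\dots<i_d$ by the nerves of its $t$ projections, viewed as complexes on $[d]$. The number $q$ of colours depends only on $d$ and $t$. Let $W$ be an $M$-set given by Proposition~\ref{prop:ER}, where $M$ is chosen below. Write $\chi(i,i')$ for the colour of the $d$-subsets of $W$ that begin with $i,i'$.

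Let $w=\min W$, and obtain $W'$ from $W$ by deleting $w$ and the $d$ largest elements. Choose $W_0\subseteq W'$ with $|W_0|\geq (M-d-1)/q$ on which $\chi(w,\cdot)$ is constant. Any $r$-subset of $W_0$ with $r\leq d-1$ can be extended to a $d$-set by adding $w$ and $d-1-r$ of the deleted large elements. It then occupies the positions $2,\dots,r+1$, and all these $d$-sets have the same colour. Therefore every projection is reduced on $W_0$.

Put $\gamma=(b+d+1)(d+3)$ and $M=qn^{\gamma^t}+d+1$. We define $W_0\supseteq W_1\supseteq\dots\supseteq W_t$ with $|W_j|\geq n^{\gamma^{t-j}}$. Given $W_{j-1}$, apply Claim~\ref{claim:reduced} and then Proposition~\ref{prop:helly} to the $j$-th projection. This gives a set $W_j$ of the required size on which that projection is $r$-homogeneous for every $r$. Homogeneity passes to subfamilies, so $W_t$ is as desired. Since $M$ is polynomial in $n$, the theorem follows.
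\end{proof}

\subsection{Finding a planar surface}
We draw $G$ on the surface $\partial B_1\cap\dots\cap\partial B_k$, whose genus we do not control. We then slide the whole drawing into a single closed curve, which shows that it lifts to a planar covering surface.

\begin{proof}[Proof of Lemma~\ref{lem:string}]
A disjoint union of string graphs is a string graph, so assume that $G$ is connected.

The hypotheses depend only on the nerve of the whole family. Pick a point in every non-empty intersection, and replace each set by the convex hull of the picked points that it contains. This preserves the nerve and makes all sets compact. The nerve is then also preserved under small enlargements of the sets. Place the origin in $\bigcap_l B_l$, and replace each $B_l$ by a slightly larger strictly convex body with $C^\infty$ boundary that contains it in its interior; see~\cite[Section 3.4]{Sch14}. Now $B_l=\{x:g_l(x)\leq 1\}$, where $g_l$ is convex, positively homogeneous, and smooth and positive away from the origin.

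Apply Sard's theorem to the maps $(g_1,\dots,g_k)$ and $(g_0,\dots,g_k)$ on $\R^{k+2}\setminus\{0\}$. After dilating each $B_l$ by its own factor slightly larger than $1$, we may assume that $(1,\dots,1)$ is a regular value of both maps. Then
\[\Sigma=\{x: g_1(x)=\dots=g_k(x)=1\}\qquad\text{and}\qquad\Gamma=\{x\in\Sigma:g_0(x)=1\}\]
are a closed orientable surface and a finite disjoint union of circles, respectively.

Let $\Omega$ be the space of tuples $\omega=(v_0,\dots,v_k)$ of points such that $g_l(v_j)<1$ whenever $l\neq j$, and such that $\Delta_\omega=\conv\{v_0,\dots,v_k\}$ is disjoint from $\bigcap_l B_l$.

\begin{claim}\label{claim:homotopy}
There is a homotopy $F_s:\Omega\to\Sigma$, $0\leq s\leq 1$, such that $F_0(\omega)\in\Delta_\omega$ and $F_1(\omega)\in\Gamma$ for all $\omega\in\Omega$.
\end{claim}
\begin{poc}
Put $h=\max\{g_1,\dots,g_k\}$ and
\[\mu=\mu(\omega)=\min_{x\in\Delta_\omega}\max\{g_0(x),h(x)\}.\]
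Then $\mu$ is continuous in $\omega$ and $\mu>1$. For $1\leq c\leq\mu$, consider the problem of minimizing $g_0$ on the compact convex set $\{x\in\Delta_\omega:h(x)\leq c\}$. This set contains $v_0$ and avoids the origin. The minimizers form a convex subset of a dilate of $\partial B_0$, so by strict convexity there is exactly one. Call it $x(\omega,c)$.

We check that $x(\omega,c)$ is continuous. Let $(\omega_i,c_i)\to(\omega,c)$, and let $x^*$ be a limit point of the bounded sequence $x(\omega_i,c_i)$. Then $x^*$ is feasible for $(\omega,c)$. For $0<\theta<1$, the point $x_\theta=(1-\theta)x(\omega,c)+\theta v_0$ satisfies $h(x_\theta)<c$. Write $x_\theta$ as a convex combination of the entries of $\omega$. The same combination of the entries of $\omega_i$ is feasible for $(\omega_i,c_i)$ when $i$ is large, so $g_0(x^*)\leq g_0(x_\theta)$. Letting $\theta\to 0$ and using uniqueness, we get $x^*=x(\omega,c)$.

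If $c<\mu$, then $g_0(x(\omega,c))\geq\mu$ by the definition of $\mu$. By continuity this also holds for $c=\mu$. In that case a point attaining the minimum in the definition of $\mu$ is feasible, so
\begin{equation}\label{eq:end}
g_0(x(\omega,\mu))=\mu.
\end{equation}

Next, $x=x(\omega,c)$ satisfies $g_j(x)=c$ for every $j\in[k]$. Indeed, suppose that $g_j(x)<c$ and move $x$ slightly towards $v_j$. Then $g_j$ stays below $c$. For $l\in[k]\setminus\{j\}$, the function $g_l$ stays at most $c$, since it is convex and $g_l(v_j)<1\leq c$. But $g_0$ decreases, since $g_0(v_j)<1<\mu\leq g_0(x)$. This contradicts the choice of $x$.

By homogeneity, $x(\omega,c)/c\in\Sigma$. Define $F_s(\omega)=x(\omega,c)/c$ with $c=1+s(\mu(\omega)-1)$. Then $F_0(\omega)=x(\omega,1)\in\Delta_\omega$, and $F_1(\omega)\in\Gamma$ by~\eqref{eq:end}.
\end{poc}

Let $\Omega_i=\prod_{j=0}^k(A_i\cap\operatorname{int}D_j)$. This is a convex set, and it lies in $\Omega$ by (i). Each $D_j$ contains in its interior the corresponding set before the enlargement. Hence $\Omega_i\neq\varnothing$ by (ii), and $\Omega_i\cap\Omega_{i'}\neq\varnothing$ for $ii'\in E(G)$ by (iii).

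Regard $G$ as a topological space, and let $T_i$ consist of the vertex $i$ and the closed half-edges at $i$. Send the vertex $i$ to a point of $\Omega_i$, send the midpoint of each edge $ii'$ to a point of $\Omega_i\cap\Omega_{i'}$, and extend linearly. This gives a continuous map $\psi:G\to\Omega$ with $\psi(T_i)\subseteq\Omega_i$. Put $\phi=F_0\circ\psi$. As $\Sigma\subseteq D_0$, we have $\phi(T_i)\subseteq A_i\cap D_0$. By (iii), the sets $\phi(T_i)$ and $\phi(T_{i'})$ are disjoint whenever $i$ and $i'$ are distinct and non-adjacent.

By Claim~\ref{claim:homotopy} and the connectedness of $G$, the map $\phi$ is homotopic in $\Sigma$ to a map into one circle of $\Gamma$. So $\phi_*(\pi_1(G))$ is a cyclic, possibly trivial, subgroup of the fundamental group of a component of $\Sigma$. Let $\widetilde\Sigma$ be the covering of that component associated with this subgroup. Then $\phi$ lifts to $\tilde\phi:G\to\widetilde\Sigma$. A connected orientable surface without boundary whose fundamental group is cyclic is homeomorphic to the sphere, the plane or the open annulus; see~\cite[Section IV.6]{FK92}. Thus we may regard $\widetilde\Sigma$ as a subset of the sphere.

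The sets $\tilde\phi(T_i)$ are compact and connected, and their intersection graph is $G$. Indeed, for adjacent vertices they share the image of a midpoint, and for non-adjacent vertices their projections to $\Sigma$ are disjoint. Replace them by small connected open neighbourhoods and delete one point of the sphere. We obtain connected open sets in the plane with intersection graph $G$. Finally, pick a point in each non-empty pairwise intersection, and draw in each set a curve through the points picked for it.
\end{proof}

\section{No large homogeneous subfamily}\label{sec:lower}

\subsection{Half-hyperplanes in $\R^r$}
Fix $m$. Let $X_1=[m]$, and let $X_{k+1}$ be the set of all functions $X_k\to\{0,1\}$, so that $|X_k|=\twr_k(m)$. For distinct $x,x'\in X_{k+1}$, let $\delta(x,x')$ be the least $a\in X_k$ with $x(a)\neq x'(a)$, and put $x<x'$ if $x(a)=0$. This lexicographic order satisfies
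\begin{equation}\label{eq:min}
\delta(x,x'')=\min\{\delta(x,x'),\delta(x',x'')\}\qquad\text{for }x<x'<x''.
\end{equation}
For $S\subseteq X_{k+1}$, write $\partial S=\{\delta(x,x'):x,x'\in S,\ x\neq x'\}\subseteq X_k$.

A \emph{caterpillar} in $X_{k+1}$ is a sequence $x_1,\dots,x_{p+1}$ for which there are \emph{levels} $a_1<\dots<a_p$ with $\delta(x_i,x_j)=a_i$ for all $i<j$. For $i\leq p$, the entry $x_i$ is either larger than all later entries or smaller than all of them. We define its \emph{side} $s_i$ to be $+1$ or $-1$ accordingly. For a non-empty set $\tau$ of levels, the subsequence
\[\widehat\tau=\{x_i:a_i\in\tau\}\cup\{x_{p+1}\}\]
is a caterpillar with $\partial\widehat\tau=\tau$ and with the inherited sides.

A \emph{comb} is a caterpillar whose sides are all equal. We use both words for the underlying sets as well. By~\eqref{eq:min}, a set $x_1<\dots<x_{p+1}$ is a comb if and only if the sequence $\delta(x_i,x_{i+1})$ is strictly monotone. We call the empty set and all subsets of $X_1$ \emph{tame}, and we call $S\subseteq X_{k+1}$ \emph{tame} if it is a comb and $\partial S$ is tame. Subsets of tame sets are tame.

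\begin{lemma}\label{lem:tame}
For every $k\geq 1$ there is $C_k$ such that the following holds for every $m$. There are convex sets $A_x\subseteq\R^{k+1}$, $x\in X_k$, such that whenever $(A_x)_{x\in S}$ is $(k+1)$-homogeneous, $S$ has a tame subset $T$ with $|S|\leq|T|^{C_k}$.
\end{lemma}

This immediately gives the first lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:tame} with $k=r-1$, and regard $\R^r$ as a subspace of $\R^d$. A non-empty comb $T$ has $|\partial T|=|T|-1$, so tame subsets of $X_k$ have at most $m+k-1$ elements. We thus have $\twr_{r-1}(m)$ convex sets in which every $r$-homogeneous subfamily has size at most $(m+r-2)^{C_k}$.
\end{proof}

For the proof of Lemma~\ref{lem:tame} we need two combinatorial facts.

\begin{lemma}\label{lem:comb}
Let $S\subseteq X_{k+1}$ with $|S|\geq 2$, and let $\kappa$ be the largest size of a comb in $S$. Then $|S|\leq 4^\kappa$. If the side sequence of every caterpillar in $S$ has fewer than $2M$ sign changes, then $|S|\leq\kappa^{2M+1}$.
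\end{lemma}
\begin{proof}
For $x\in S$, let $a_1<\dots<a_p$ be the values of $\delta(x,\cdot)$ on $S\setminus\{x\}$, and pick $x_i\in S$ with $\delta(x,x_i)=a_i$. Then $x_1,\dots,x_p,x$ is a caterpillar. Let $w(x)$ be its side sequence, which is determined by $x(a_1),\dots,x(a_p)$. If $x'\in S$ and $\delta(x,x')=a_i$, then $a_i$ is also the $i$-th level of $x'$, and $w(x)$ and $w(x')$ differ in position $i$. So $w$ is injective.

Each sign occurs fewer than $\kappa$ times in $w(x)$, since the entries with a given side form a comb together with $x$. Thus $w(x)$ has length less than $2\kappa$, which gives the first bound. Under the extra assumption, $w(x)$ is determined by its first sign and at most $2M$ run lengths, each less than $\kappa$. So $|S|\leq 2\kappa^{2M}\leq\kappa^{2M+1}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
For all $k,q\geq 1$ there is $M(k,q)$, independent of $m$, such that among any $M(k,q)$ pairwise disjoint non-empty intervals of $X_k$ there are $q$ intervals all of whose transversals are tame.
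\end{lemma}
\begin{proof}
Take $M(1,q)=q$. Given $M=M(k,q)$, we show that $M(k+1,q)=4^{2M+2}$ works. By Lemma~\ref{lem:comb}, the minima of the given intervals contain a comb $c_1<\dots<c_{2M+2}$. Put $\delta_j=\delta(c_j,c_{j+1})$. For $i\in[M]$, let $I_i$ be the given interval with minimum $c_{2i}$, so that $I_i\subseteq[c_{2i},c_{2i+1}]$. For $i<j$, $x\in I_i$ and $x'\in I_j$, equation~\eqref{eq:min} gives
\[\delta(c_{2i},c_{2j+1})\leq\delta(x,x')\leq\delta(c_{2i+1},c_{2j}).\]
If $\delta_1<\delta_2<\cdots$, put $J_i=[\delta_{2i},\delta_{2i+1}]$; then $\delta(x,x')\in J_i$. If $\delta_1>\delta_2>\cdots$, put $J_i=[\delta_{2i},\delta_{2i-1}]$; then $\delta(x,x')\in J_j$. In both cases $J_1,\dots,J_M$ are disjoint intervals of $X_k$ in monotone order. Choose $q$ of them all of whose transversals are tame.

Let $x_1<\dots<x_q$ be a transversal of the corresponding intervals $I_i$. The values $\delta(x_i,x_{i+1})$ are strictly monotone and lie in distinct chosen intervals. Hence they form a tame set, and so $\{x_1,\dots,x_q\}$ is tame.
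\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
We first define non-constant affine functions $\ell_x$ on $\R^k$ for $x\in X_k$. For $a\in X_1$, let $\ell_a(y)=a-y$. For $a\in X_k$, let $\rk(a)\geq 1$ be the position of $a$ in the order of $X_k$. For $x\in X_{k+1}$ and $(y,z)\in\R^k\times\R$, let
\begin{equation}\label{eq:step}
\ell_x(y,z)=\sum_{a\in X_k}x(a)\,\eps^{\rk(a)}\ell_a(y)-z,
\end{equation}
where $\eps>0$ is chosen small after the functions $\ell_a$ have been fixed. For a caterpillar $x_1,\dots,x_{p+1}$ with levels $a_i$ and sides $s_i$, the functions
\begin{equation}\label{eq:limit}
h_i=s_i\,\eps^{-\rk(a_i)}(\ell_{x_i}-\ell_{x_{i+1}}),\qquad i\in[p],
\end{equation}
do not depend on $z$, and $h_i\to\ell_{a_i}$ as $\eps\to 0$.

Call every $2$-subset of $X_1$ \emph{good}, and call $\sigma\subseteq X_{k+1}$ \emph{good} if it is a caterpillar and $\partial\sigma$ is good. Good subsets of $X_k$ have $k+1$ elements, and every tame $(k+1)$-subset of $X_k$ is good.

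\begin{claim}\label{claim:sign}
The numbers $\eps$ can be chosen so that the following hold.
\begin{enumerate}[(a)]
\item For every good $\sigma\subseteq X_k$, the functions $\ell_x$, $x\in\sigma$, form a basis of the affine functions on $\R^k$, and all coefficients in the expansion $1=\sum_{x\in\sigma}\lambda_x\ell_x$ are non-zero. We write $\rho(\sigma,x)$ for the sign of $\lambda_x$.
\item If $\sigma=(x_1,\dots,x_{k+2})$ is a good caterpillar in $X_{k+1}$ with levels $a_i$ and sides $s_i$, then
\[\rho(\sigma,x_i)=s_i\,\rho(\partial\sigma,a_i)\quad\text{for }i\leq k+1,\qquad\rho(\sigma,x_{k+2})=-s_{k+1}\,\rho(\partial\sigma,a_{k+1}).\]
\item For every tame $T\subseteq X_k$ there is a sign $s(T)$ such that $\rho(\sigma,x)=(-1)^is(T)$ whenever $x$ is the $i$-th smallest element of a $(k+1)$-subset $\sigma$ of $T$.
\end{enumerate}
\end{claim}
\begin{poc}
For $k=1$, both (a) and (c) follow from $1=(\ell_{a'}-\ell_a)/(a'-a)$. Assume that they hold for $X_k$, and let $\sigma$ be as in (b). For small $\eps$, the functions $h_1,\dots,h_{k+1}$ form a basis of the affine functions of $y$. Since $\ell_{x_1}$ involves $z$, the functions $\ell_{x_i}$ form a basis of the affine functions of $(y,z)$.

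Write $1=\sum_i\nu_ih_i$. As $\eps\to 0$, the coefficient $\nu_i$ tends to a non-zero number of sign $\rho(\partial\sigma,a_i)$. By~\eqref{eq:limit}, the coefficient of $\ell_{x_i}$ in the expansion of $1$ is
\[s_i\nu_i\eps^{-\rk(a_i)}-s_{i-1}\nu_{i-1}\eps^{-\rk(a_{i-1})},\]
where the second term is absent for $i=1$ and the first is absent for $i=k+2$. When both are present, the first dominates. There are finitely many $\sigma$, so one small $\eps$ gives (a) and (b) for all of them.

Now let $T\subseteq X_{k+1}$ be tame, listed as a comb with common side $s$. By (b) and induction, every subsequence $\sigma=(x_1,\dots,x_{k+2})$ has $\rho(\sigma,x_i)=(-1)^i s\cdot s(\partial T)$ for all $i\leq k+2$. These subsequences are all increasing or all decreasing, which proves (c).
\end{poc}

We now tilt the horizontal hyperplane by rapidly decreasing amounts, as in~\cite{CKKKL}. For a small $\eta>0$ and $x\in X_k$, let
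\[A_x=\{(y,z)\in\R^k\times\R:\ z=\eta^{\rk(x)}\ell_x(y),\ z\geq 0\}.\]

\begin{claim}\label{claim:tilt}
If $\eta$ is small enough, then for every good $\sigma\subseteq X_k$, the sets $A_x$ with $x\in\sigma$ are intersecting if and only if $\rho(\sigma,\max\sigma)=+1$.
\end{claim}
\begin{poc}
By Claim~\ref{claim:sign}(a), the map $y\mapsto(\ell_x(y))_{x\in\sigma}$ is a bijection from $\R^k$ to the hyperplane $\{u:\sum_x\lambda_xu_x=1\}$. So the equations $\ell_x(y)=\eta^{-\rk(x)}z$, $x\in\sigma$, can be solved for $y$ exactly when $z\sum_x\lambda_x\eta^{-\rk(x)}=1$. Such a number $z\geq 0$ exists exactly when the sum is positive. For small $\eta$, the sum has the sign of $\lambda_{\max\sigma}$.
\end{poc}

Write $e_{+1}(\sigma)=\max\sigma$ and $e_{-1}(\sigma)=\min\sigma$. In a caterpillar $\sigma$, the element $e_\theta(\sigma)$ is the first entry with side $\theta$, or the last entry if there is none. Call $S\subseteq X_k$ \emph{uniform} if, for some $\theta\in\{+1,-1\}$, the sign $\rho(\sigma,e_\theta(\sigma))$ is the same for all good $\sigma\subseteq S$. By Claim~\ref{claim:tilt}, the index set of a $(k+1)$-homogeneous subfamily is uniform. So the next claim completes the proof.

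\begin{claim}
There is $C_k\geq 1$, independent of $m$, such that every uniform $S\subseteq X_k$ has a tame subset $T$ with $|S|\leq|T|^{C_k}$.
\end{claim}
\begin{poc}
Take $C_1=1$. Let $S\subseteq X_{k+1}$ be uniform with respect to $\theta$, where we may assume $|S|\geq 2$. Let $M=M(k,k+2)$ be given by Lemma~\ref{lem:blocks}.

Suppose that the side sequence of some caterpillar in $S$ has at least $2M$ sign changes. Then there are $M$ pairwise disjoint intervals $[a_i,a_{i+1}]$ with $s_i\neq s_{i+1}$. Choose $k+2$ of them all of whose transversals are tame. Each has an endpoint of either side. Hence there is a tame set of levels $b_1<\dots<b_{k+2}$ such that $b_1$ has side $-\theta$ and $b_2$ has side $\theta$.

Put $\tau=\{b_1,\dots,b_{k+1}\}$ and $\tau'=\{b_2,\dots,b_{k+2}\}$, and let $x$ be the entry with level $b_2$. The sets $\widehat\tau$ and $\widehat{\tau'}$ are good, and $e_\theta(\widehat\tau)=e_\theta(\widehat{\tau'})=x$. By Claim~\ref{claim:sign}(b) and (c),
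\[\rho(\widehat\tau,x)=\theta\rho(\tau,b_2)=-\theta\rho(\tau',b_2)=-\rho(\widehat{\tau'},x),\]
which contradicts uniformity.

By Lemma~\ref{lem:comb}, there is therefore a comb $S'\subseteq S$ with $|S|\leq|S'|^{2M+1}$. Let $s$ be its common side, and let $\tau\subseteq\partial S'$ be good. Then $\widehat\tau\subseteq S'$ is good, and Claim~\ref{claim:sign}(b) gives
\[\rho(\widehat\tau,e_\theta(\widehat\tau))=\begin{cases}\theta\rho(\tau,\min\tau)&\text{if }s=\theta,\\ \theta\rho(\tau,\max\tau)&\text{if }s=-\theta.\end{cases}\]
So $\partial S'$ is uniform. By induction it has a tame subset $T$ with $|S'|-1\leq|T|^{C_k}$. Then $\widehat T\subseteq S'$ is tame and $|S'|\leq(|T|+1)^{C_k}=|\widehat T|^{C_k}$. Thus we may take $C_{k+1}=(2M+1)C_k$.
\end{poc}
This proves the lemma.
\end{proof}

\subsection{Products of two convex sets in $\R^{r+2}$}
The first factor will be the family of Lemma~\ref{lem:tame}, which forces a large tame subset. The second factor encodes an arbitrary graph on the tame tuples. Note that if $\sigma$ is a tame $(k+1)$-subset of $X_k$, then $\partial^{k-1}\sigma$ is a pair in $[m]$.

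\begin{lemma}\label{lem:graph}
Let $k\geq 2$, and let $G$ be a graph on $[m]$ with at least one edge. There are convex sets $B_x\subseteq\R^{k+3}$, $x\in X_k$, such that for every tame $(k+1)$-subset $\sigma$ of $X_k$, the sets $B_x$ with $x\in\sigma$ are intersecting if and only if $\partial^{k-1}\sigma\in E(G)$.
\end{lemma}
\begin{proof}
For every $k\geq 1$ we construct a compact convex body $Q_k\subseteq\R^{k+3}$ and new affine functions $\ell_x$ on $\R^{k+3}$, $x\in X_k$, such that each tame $(k+1)$-subset $\sigma$ of $X_k$ satisfies the following.
\begin{itemize}
\item[$(*)$] The functions $\ell_x$, $x\in\sigma$, have linearly independent linear parts. Their common zero set meets the interior of $Q_k$ if $\partial^{k-1}\sigma\in E(G)$, and is disjoint from $Q_k$ otherwise.
\end{itemize}
Property $(*)$ is preserved under small perturbations of the functions.

For $k=1$, identify $\R^4$ with the space of monic polynomials $P(u)$ of degree four, and let $\ell_a(P)=P(a)$. Any two of these functions have independent linear parts. Let $Q$ be the convex hull of the polynomials $(u-a)^2(u-a')^2$ with $aa'\in E(G)$. If $aa'$ is an edge, then $\ell_a$ and $\ell_{a'}$ have a common zero in $Q$. If it is not, then $\ell_a+\ell_{a'}\geq 1$ on $Q$. So we may let $Q_1$ be a small closed neighbourhood of $Q$.

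To pass from $k$ to $k+1$, define $\ell_x$ on $\R^{k+3}\times\R$ by~\eqref{eq:step}, and put $Q_{k+1}=Q_k\times[-1,1]$. For small $\eps$, the sum in~\eqref{eq:step} has absolute value less than $1$ on $Q_k$, for every $x$. Let $\sigma=(x_1,\dots,x_{k+2})$ be tame. The functions $\ell_{x_i}$ span the same space as $\ell_{x_1}$ together with the functions $h_1,\dots,h_{k+1}$ from~\eqref{eq:limit}. The latter are small perturbations of the functions $\ell_a$, $a\in\partial\sigma$. For each $y\in Q_k$, the equation $\ell_{x_1}(y,z)=0$ has a unique solution $z$, and $|z|<1$. So $(*)$ for $\sigma$ follows from $(*)$ for $\partial\sigma$.

Finally, for $k\geq 2$ let $B_x=Q_k\cap\{\ell_x=0\}$. These sets are non-empty and convex, and they have the required property by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The upper bound is the Erd\H{o}s--Rado bound~\cite{ER52} for $2^t$ colours. For the lower bound, it suffices to treat $t=2$ and $d=r+2$. Let $k=r-1$, let $p$ be large, and put $m=2^p$. By a theorem of Erd\H{o}s~\cite{Erd47}, there is a graph $G$ on $[m]$ with no clique and no independent set of size $2p$. Take the sets $A_x\subseteq\R^r\subseteq\R^{r+2}$ from Lemma~\ref{lem:tame} and $B_x\subseteq\R^{r+2}$ from Lemma~\ref{lem:graph}. The family $(A_x\times B_x)_{x\in X_k}$ has $\twr_r(p)$ members.

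Suppose that both projections are $r$-homogeneous on $S\subseteq X_k$. By Lemma~\ref{lem:tame}, there is a tame $T\subseteq S$ with $|S|\leq|T|^{C_k}$. Applying the operation $\tau\mapsto\widehat\tau$ a total of $k-1$ times shows that every pair in $\partial^{k-1}T$ equals $\partial^{k-1}\sigma$ for some $r$-subset $\sigma$ of $T$. By Lemma~\ref{lem:graph}, the set $\partial^{k-1}T$ is thus a clique or an independent set of $G$. Hence $|T|-(k-1)<2p$, and $|S|\leq(2p+r)^{C_k}$. This proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:rmk}

\subsection{One factor and $r<d$}
For $3\leq r<d$, Theorem~\ref{thm:lower} and the Erd\H{o}s--Rado bound place $R_{d,r}(n)$ between towers of heights $r-1$ and $r$, and we have not closed this gap. It is the same gap as for the classical two-colour Ramsey number of $r$-uniform hypergraphs~\cite{EHR65}. That number is an upper bound for $R_{d,r}(n)$, and equals it when $d\geq 2r-1$. So a lower bound of height $r$ in any dimension would also determine the classical tower height. An upper bound in low dimension may be more accessible.

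\begin{question}
Is $R_{4,3}(n)\leq 2^{n^{O(1)}}$?
\end{question}

\subsection{Products in dimension $r+1$}
Let $t\geq 2$ and $r\geq 3$. Applying Proposition~\ref{prop:helly} to each factor in turn shows that $R^t_{d,r}(n)$ is polynomial for $d<r$. It has tower height $r-1$ for $d=r$, and height $r$ for $d\geq r+2$. Only one dimension is left.

\begin{question}
What is the tower height of $R^t_{r+1,r}(n)$, and does it depend on $t$?
\end{question}

\subsection{The top of the tower}
We have not optimized the exponents in $R_{d,d}(n)=\twr_{d-1}(n^{\Theta(1)})$. For one-sided hyperplanes in general position, the upper bound $\twr_{d-1}(O(n^2\log n))$ is known~\cite{CFPSS14}. It would be interesting to know whether general convex sets need a larger power of $n$ than half-hyperplanes do. This happens in the plane, where the one-sided problem has a quadratic answer while Kyn\v{c}l's construction~\cite{Kyn12} gives $R_{2,2}(n)=\Omega(n^{2.46})$.

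\end{document}
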